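# A short proof of the consistency of the out-of-sample Sharpe ratio estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng, Cao and Wang showed that the out-of-sample Sharpe ratio of a regularized high-dimensional Markowitz portfolio can be estimated consistently in sample, even when the covariance matrix has diverging eigenvalues. We give a short proof of their theorem that uses no theorem of random matrix theory. Its only external inputs are Burkholder's inequality and the symmetrization–contraction inequality. The proof also lowers the moment assumption from $8+\varepsilon$ to $4+\varepsilon$ and removes the case restrictions on the number and relative sizes of the spikes.

## 1. The result

Throughout, $n\to\infty$ and $p/n\to c\in(0,\infty)$. Matrices depend on $n$ and constants do not. Let $Z$ be a random $n\times p$ matrix. Let $\Sigma\succ0$ and $A\succeq0$, $A\neq0$, be deterministic $p\times p$ matrices, and let $Q\succeq0$. Put

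$$
\hat\Sigma=\tfrac1n\Sigma^{1/2}Z^\top Z\,\Sigma^{1/2},\qquad R=(\hat\Sigma+Q)^{-1},
$$

$$
T_1=\operatorname{tr}(RA),\qquad T_2=\operatorname{tr}(R\Sigma RA),\qquad
\hat T_2=\frac{\operatorname{tr}(R\hat\Sigma RA)}{\big(1-\frac cp\operatorname{tr}(\hat\Sigma R)\big)^2},
$$

$$
SR=T_1/\sqrt{T_2},\qquad \widehat{SR}=T_1/\sqrt{\hat T_2}.
$$

For $A=\mu\mu^\top$, $SR$ is the out-of-sample Sharpe ratio of the portfolio $R\mu$. The estimator $\widehat{SR}$ does not require knowledge of $\Sigma$.

**Theorem A** (Meng, Cao and Wang [8, §2.2]). *Assume the following.*

- *(a) The entries of $Z$ are i.i.d. with mean 0, variance 1 and a finite moment of order $8+\varepsilon$.*
- *(b) $Q=c_1Q_1+c_2Q_2$ is independent of $Z$. The constants $c_1,c_2\ge0$ are not both zero, and $c'I\preceq Q_1\preceq C'I$ and $c'\Sigma\preceq Q_2\preceq C'\Sigma$ for constants $c',C'>0$. If $c<1$, then $Q=0$ is also allowed.*
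- *(c) $\operatorname{tr}\Sigma=O(p)$, and the eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ of $\Sigma$ are bounded away from 0.*
- *(d) One of three cases holds: $\lambda_1=O(1)$; or $c<1$; or $c\ge1$, only a fixed number $k$ of eigenvalues diverge, and $\lambda_1=O(\lambda_k^2)$.*

*Then $\widehat{SR}/SR\to1$ almost surely. If also $\operatorname{tr}A=O(1)$, then almost surely $SR$ is bounded and $\widehat{SR}-SR\to0$.*

We prove the following stronger statement.

**Theorem 1.** *Suppose that there are constants $q>2$ and $K$ such that:*

- *(H1) The entries of $Z$ are independent, with mean 0, variance 1 and $\mathbb E|Z_{ij}|^{2q}\le K$.*
- *(H2) $Q$ is independent of $Z$, and $0\preceq Q\preceq K\Sigma$.*
- *(H3) Either $Q\succ0$ and $\operatorname{tr}(\Sigma Q^{-1})\le Kn$, or $c<1$.*

*Let $\alpha=\operatorname{tr}(\Sigma^{-1}A)$. Then, almost surely, $R$ exists for all large $n$ and*

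$$
\hat T_2/T_2\to1,\qquad \widehat{SR}/SR\to1,\qquad T_2=O(\alpha),\qquad 0<SR\le\sqrt\alpha .
$$

### Theorem 1 implies Theorem A

Assumption (a) gives (H1). Assumption (b) and the lower bound on $\lambda_p$ give (H2). For (H3):

- If $c_1>0$, then $\operatorname{tr}(\Sigma Q^{-1})\le\operatorname{tr}\Sigma/(c_1c')=O(n)$.
- If $c_2>0$, then $\operatorname{tr}(\Sigma Q^{-1})\le p/(c_2c')=O(n)$.
- If $Q=0$, then $c<1$.

Finally, $\alpha\le\operatorname{tr}A/\lambda_p$. So when $\operatorname{tr}A=O(1)$, $SR$ is bounded and ratio consistency gives $\widehat{SR}-SR\to0$. Assumption (d) is not used.

The two supplementary forms of the theorem in [8] follow as well.

- A footnote there replaces $\operatorname{tr}A=O(1)$ by $\operatorname{tr}[(\frac{\Sigma}{1+s_0}+Q)^{-1}A]=O(1)$, for a certain $s_0>0$. This also bounds $\alpha$, because $\frac{\Sigma}{1+s_0}+Q\preceq(1+K)\Sigma$.
- Appendix D there adds that $\hat T_2-T_2\to0$ for every $A$ of bounded trace norm. For $A\succeq0$ this follows from $\hat T_2/T_2\to1$ and $T_2=O(\alpha)$. In general, $\hat T_2-T_2$ is a linear function of the symmetric part of $A$, which we split into its positive and negative parts.

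### Previous work

The proof in [8, Appendices C–D] is the only proof of Theorem A that I know of. It starts from the deterministic equivalent of Rubio and Mestre [9]. It extends that result and its derivative to a boundary value of the spectral parameter, separately in each case of (d). The second case uses the Bai–Yin theorem [1], and the third uses a theorem on spiked sample eigenvectors [2]. It then converts additive limits into ratio limits and estimates the solutions of three fixed-point equations.

More is known for bounded spectra. Rubio, Mestre and Palomar [10] obtained consistent risk estimators for shrinkage portfolios with Gaussian data. Stark and Dörnemann [11] recently compared $\operatorname{tr}(R\Sigma RA)$ with $\operatorname{tr}(R\hat\Sigma RA)$ for scalar $Q$ and bounded $\|\Sigma\|$. They obtain rates in probability under four moments and almost sure convergence under eight. They also give a counterexample to an averaging lemma used in the proof in [9], which is a further reason to want an argument independent of that paper.

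### What is new

The proof below rests on one observation. After whitening, the spikes of $\Sigma$ only make the regularizer small in a few directions, and the data fill in those directions (Lemma 2). We may therefore replace $Q$ by $Q+\eta\Sigma$ at a cost of $O(\eta)$. All resolvents then have a deterministic bound, and the theorem follows by deleting one observation and taking expectations (Lemma 1).

No deterministic equivalent, fixed-point equation, complex analysis or eigenvector estimate is needed. Theorem 1 also covers spectra that (d) excludes when $c\ge1$. With $Q=I$, examples are $(p,p^{1/3},1,\dots,1)$ and $\lambda_j=(p/j)^\beta$ for $0<\beta<1$.

The individual techniques are classical. The leave-one-out identities are those behind generalized cross-validation [5]. El Karoui and Kösters [4] used martingale concentration for quadratic forms in shrinkage resolvents. Lemma 2 uses the small-ball method of Koltchinskii and Mendelson [6], and the negative second moment identity found in [12].

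## 2. Tools

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the $L^r$ norm. The rows of $Z$ are $z_1^\top,\dots,z_n^\top$. The constant $C$ may change from line to line.

Every almost sure statement below comes from the Borel–Cantelli lemma, with tail bounds that are uniform in $Q$. So the joint law of the data for different $n$ is irrelevant, and we may condition on $Q$ and treat it as deterministic.

We quote two textbook inequalities.

**Burkholder's inequality** ([3], combined with Minkowski's inequality). For martingale differences $\xi_k$ and $r\ge2$,

$$
\Big\|\sum_k\xi_k\Big\|_r^2\le C_r\sum_k\|\xi_k\|_r^2. \tag{1}
$$

**Symmetrization and contraction** ([7, Lemma 6.3 and Theorem 4.12]). Let the $z_i$ be independent and integrable, and let $\mathcal E\subset\mathbb R^p$ be compact. Let $\psi$ be $L$-Lipschitz with $\psi(0)=0$, and let the $\epsilon_i$ be independent uniform signs, independent of the $z_i$. Then

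$$
\mathbb E\sup_{x\in\mathcal E}\Big|\sum_i\big(\psi(z_i^\top x)-\mathbb E\psi(z_i^\top x)\big)\Big|
\le4L\,\mathbb E\sup_{x\in\mathcal E}\Big|\sum_i\epsilon_iz_i^\top x\Big|. \tag{2}
$$

We need two elementary facts.

**Quadratic forms.** For deterministic $V$ and deterministic symmetric $D$,

$$
\mathbb E|V^\top z_i|^2=|V|^2,\qquad
\big\||V^\top z_i|^2\big\|_q\le C|V|^2,\qquad
\|z_i^\top Dz_i-\operatorname{tr}D\|_2\le C|D|. \tag{3}
$$

The first and third follow by expanding the square. For the second, apply (1) with $r=2q$ to each coordinate of $V^\top z_i$ and sum.

**Concentration.** Call an integrable statistic $f=f(z_1,\dots,z_n)$ *stable* if for each $i$ there is an $f_i$, not depending on $z_i$, with $\|f-f_i\|_q\le C/n$. If $f$ is stable, then

$$
\|f-\mathbb Ef\|_q\le Cn^{-1/2},\qquad\text{and hence}\qquad f-\mathbb Ef\to0\ \text{ a.s.} \tag{4}
$$

To see this, let $\mathbb E_i$ denote expectation given $z_1,\dots,z_i$. The martingale differences $(\mathbb E_i-\mathbb E_{i-1})f=(\mathbb E_i-\mathbb E_{i-1})(f-f_i)$ have $L^q$ norm $O(1/n)$, so (1) gives the first claim. By Markov's inequality, any fixed deviation has probability $O(n^{-q/2})$. This is summable because $q>2$.

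## 3. Proof of Theorem 1

### 3.1 Whitening

Put

$$
S=\frac1n\sum_iz_iz_i^\top,\qquad M=\Sigma^{-1/2}Q\Sigma^{-1/2},\qquad G=(S+M)^{-1},
$$

$$
B=\alpha^{-1/2}\Sigma^{-1/2}A^{1/2},\qquad W=GB.
$$

Then $0\preceq M\preceq KI$, $|B|=1$ and $R=\Sigma^{-1/2}G\Sigma^{-1/2}$. We use four statistics. Their second expressions come from $SG=I-MG$.

$$
\begin{aligned}
\tau&=\tfrac1n\operatorname{tr}G,\\
\kappa&=1-\tfrac1n\operatorname{tr}(SG)=1-\tfrac pn+\tfrac1n\operatorname{tr}(MG),\\
v&=\operatorname{tr}(W^\top W),\\
u&=\operatorname{tr}(W^\top SW)=\operatorname{tr}(B^\top GB)-\operatorname{tr}(W^\top MW).
\end{aligned}\tag{5}
$$

Let $\theta=1/(1+\tau)$ and $\kappa_c=1-\frac cp\operatorname{tr}(SG)$. Since $0\le\operatorname{tr}(SG)\le p$, we have $|\kappa_c-\kappa|\le|c-p/n|\to0$. In this notation,

$$
T_1=\alpha\operatorname{tr}(B^\top GB),\qquad T_2=\alpha v,\qquad \hat T_2=\alpha u/\kappa_c^2. \tag{6}
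$$

### 3.2 Deleting one observation

**Lemma 1.** *Assume (H1), and suppose that $\eta I\preceq M\preceq(K+1)I$ for a constant $\eta>0$. Then almost surely*

$$
\kappa-\theta\to0\qquad\text{and}\qquad u-\theta^2v\to0. \tag{7}
$$

*Proof.* Constants here may depend on $\eta$, but not on $i$. Let

$$
G_i=\big(S+M-\tfrac1nz_iz_i^\top\big)^{-1},\qquad W_i=G_iB,\qquad h_i=\frac1{1+z_i^\top G_iz_i/n}\in(0,1].
$$

The matrices $G_i$ and $W_i$ are independent of $z_i$, and $\|G_i\|,|W_i|\le1/\eta$. The Sherman–Morrison formula gives

$$
\Delta_i:=G_i-G=\frac{h_i}{n}G_iz_iz_i^\top G_i,\qquad Gz_i=h_iG_iz_i. \tag{8}
$$

*The four statistics are stable.* We replace $G$ by $G_i$ in the rightmost expressions of (5).

The matrix $\Delta_i$ has rank at most one, and $0\preceq\Delta_i\preceq G_i\preceq I/\eta$. So $\tau$ and $\kappa$ change by at most $C/n$.

The term $\operatorname{tr}(B^\top GB)$ changes by $\operatorname{tr}(B^\top\Delta_iB)\le|W_i^\top z_i|^2/n$.

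For $D\in\{I,M\}$, use $W=W_i-\Delta_iB$ and $\Delta_iD\Delta_i\preceq C\Delta_i$ to get

$$
\begin{aligned}
\big|\operatorname{tr}(W^\top DW)-\operatorname{tr}(W_i^\top DW_i)\big|
&\le\frac2n\big|\langle W_i^\top DG_iz_i,\,W_i^\top z_i\rangle\big|+\operatorname{tr}(B^\top\Delta_iD\Delta_iB)\\
&\le\frac Cn\big(|W_i^\top DG_iz_i|^2+|W_i^\top z_i|^2\big).
\end{aligned}
$$

By (3), applied conditionally on the other rows, all these changes have $L^q$ norm $O(1/n)$. So (4) holds for $\tau,\kappa,v$ and $u$.

*Their means.* By the second identity in (8),

$$
\kappa=\frac1n\sum_i\Big(1-\frac{z_i^\top Gz_i}{n}\Big)=\frac1n\sum_ih_i,\qquad
u=\frac1n\sum_i|W^\top z_i|^2=\frac1n\sum_ih_i^2|W_i^\top z_i|^2. \tag{9}
$$

Let $\bar\theta=1/(1+\mathbb E\tau)$. The map $t\mapsto1/(1+t)$ is 1-Lipschitz on $[0,\infty)$, and $|G_i|\le\sqrt p/\eta$. So (3) and (4) give

$$
\|h_i-\bar\theta\|_2\le\frac{\|z_i^\top G_iz_i-\operatorname{tr}G_i\|_2}{n}+\frac{\|\operatorname{tr}\Delta_i\|_2}{n}+\|\tau-\mathbb E\tau\|_2=O(n^{-1/2}).
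$$

Also by (3), $|W_i^\top z_i|^2$ is bounded in $L^2$, and its mean is $\mathbb E|W_i|^2=\mathbb Ev+O(1/n)$. Take expectations in (9), using $|h_i^2-\bar\theta^2|\le2|h_i-\bar\theta|$ and Cauchy–Schwarz. This gives

$$
\mathbb E\kappa=\bar\theta+O(n^{-1/2}),\qquad \mathbb Eu=\bar\theta^2\,\mathbb Ev+O(n^{-1/2}).
$$

Almost surely, $\tau,\kappa,v,u$ differ from their means by $o(1)$, and in particular $\theta-\bar\theta\to0$. Since $v\le\eta^{-2}$, (7) follows. ∎

### 3.3 The data fill in the weakly regularized directions

**Lemma 2.** *Under (H1)–(H3) there is a constant $a>0$ such that, almost surely, $S+M\succeq aI$ for all large $n$.*

*Proof.* Let $\psi(t)=\min(t^2,1)$. It is 2-Lipschitz and satisfies $t^2\le\sqrt{\psi(t)(1+t^4)}$. For a unit vector $x$, Cauchy–Schwarz gives

$$
1\le\mathbb E\psi(z_i^\top x)\cdot\big(1+\mathbb E(z_i^\top x)^4\big).
$$

By (3), there is therefore a constant $b>0$ with $\mathbb E\psi(z_i^\top x)\ge b$ for all $i$ and all unit $x$.

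*Claim. Given $\delta,C_0>0$, there is an $a>0$ with the following property. Let $m\le(1-\delta)n$, and let $H\succ0$ be deterministic with $\operatorname{tr}H^{-1}\le C_0n$. Then*

$$
H+\frac1n\sum_{i>m}z_iz_i^\top\succeq aI
$$

*except with probability $O(n^{-q/2})$, uniformly in $H$ and $m$.*

To prove the claim, let

$$
Y=\sup_{x^\top Hx\le a}\ \frac1n\Big|\sum_{i>m}\big(\psi(z_i^\top x)-\mathbb E\psi(z_i^\top x)\big)\Big|.
$$

By (2) and Cauchy–Schwarz,

$$
\mathbb EY\le\frac{8\sqrt a}{n}\,\mathbb E\Big|H^{-1/2}\sum_{i>m}\epsilon_iz_i\Big|
\le\frac{8\sqrt a}{n}\sqrt{n\operatorname{tr}H^{-1}}\le8\sqrt{aC_0}.
$$

Choose $a\le\delta b/2$ so small that the right side is at most $\delta b/4$. Deleting one summand changes $Y$ by at most $1/n$, so $Y$ is stable. By (4), $Y\le\delta b/2$ except with probability $O(n^{-q/2})$. On this event, every unit vector $x$ satisfies either $x^\top Hx>a$ or

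$$
\frac1n\sum_{i>m}(z_i^\top x)^2\ge\frac1n\sum_{i>m}\psi(z_i^\top x)\ge\delta b-Y\ge a.
$$

This proves the claim.

Under the first alternative of (H3), $\operatorname{tr}M^{-1}\le Kn$. The lemma then follows from the claim with $H=M$ and $m=0$.

Now suppose that $c<1$. We let the first $m$ observations play the role of $M$. Put

$$
\delta=\frac{1-c}{3},\qquad m=\lfloor(1-\delta)n\rfloor,\qquad H=\frac1n\sum_{i\le m}z_iz_i^\top,
$$

so that $m-p\ge\delta n$ for large $n$. In the top $m\times p$ block of $Z$, let $d_j$ be the distance from column $j$ to the span of the other columns. If all $d_j>0$, then $H$ is invertible, and the Schur complement formula gives $(H^{-1})_{jj}=n/d_j^2$.

Fix $j$, call that column $y$, and condition on the other columns. Then $d_j^2=y^\top Py$ for a fixed orthogonal projection $P$ with $\operatorname{tr}P\ge\delta n$. Since $y_k^2\ge\psi(y_k)$ and $\mathbb E\psi(y_k)\ge b$,

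$$
d_j^2\ge b\delta n+\sum_{k\le m}\xi_k,\qquad
\xi_k=P_{kk}\big(\psi(y_k)-\mathbb E\psi(y_k)\big)+2y_k\sum_{l<k}P_{kl}y_l .
$$

The $\xi_k$ are martingale differences. Independence, (1) and $\sum_lP_{kl}^2\le1$ give $\|\xi_k\|_{2q}\le C$. By (1) again and Markov's inequality, $\mathbb P(d_j^2<b\delta n/2)=O(n^{-q})$.

A union bound over $j$ shows that $H\succ0$ and $\operatorname{tr}H^{-1}\le2n/(b\delta)$, except with probability $O(n^{1-q})$. This is summable. Condition on the first $m$ rows and apply the claim. It gives $S\succeq aI$ for all large $n$, almost surely. ∎

### 3.4 Conclusion

For $\eta\in\{1,\frac12,\frac13,\dots\}$, let a subscript $\eta$ mean that $M$ is replaced by $M+\eta I$. We work on the event of probability one where the conclusion of Lemma 2 holds for $M$ and that of Lemma 1 holds for every $M+\eta I$.

For large $n$ we have $\|G\|,\|G_\eta\|\le1/a$, and so

$$
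\|G-G_\eta\|=\eta\|GG_\eta\|\le\eta/a^2 .
$$

By the rightmost expressions in (5), each of $\tau,\kappa,v,u$ is bounded and lies within $C\eta$ of its $\eta$-version. Here $C$ depends on neither $n$ nor $\eta$. Lemma 1 therefore gives

$$
\limsup_{n\to\infty}\big(|\kappa-\theta|+|u-\theta^2v|\big)\le C\eta .
$$

Letting $\eta\to0$ shows that (7) holds for $M$ itself.

It remains to bound $\theta$ and $v$ from below. Since $\tau\le p/(na)$, $\theta$ is bounded away from 0. For $v$, Cauchy–Schwarz gives $\operatorname{tr}(B^\top GB)\le|B|\,|W|=\sqrt v$, and then

$$
1=|B|^4\le\operatorname{tr}\big(B^\top(S+M)B\big)\operatorname{tr}(B^\top GB)\le\big(\operatorname{tr}(B^\top SB)+K\big)\sqrt v. \tag{10}
$$

By (3), the statistic $\operatorname{tr}(B^\top SB)=\frac1n\sum_i|B^\top z_i|^2$ is stable with mean 1. So it tends to 1 almost surely, and $\liminf v\ge(1+K)^{-2}$.

Now (6) and (7) give, almost surely,

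$$
\frac{\hat T_2}{T_2}=\frac{u}{\kappa_c^2v}\to1,\qquad
\frac{\widehat{SR}}{SR}=\Big(\frac{T_2}{\hat T_2}\Big)^{1/2}\to1 .
$$

Finally, $T_2=\alpha v\le\alpha/a^2$, and $SR=\sqrt\alpha\,\operatorname{tr}(B^\top GB)/\sqrt v$ lies in $(0,\sqrt\alpha\,]$. This proves Theorem 1, and with it Theorem A. ∎

## 4. A by-product: the efficient frontier

**Corollary 2.** *Assume (H1)–(H3), and let $\mathcal V\subset\mathbb R^p$ be a deterministic subspace of fixed dimension. Then, almost surely, $\hat T_2/T_2\to1$ uniformly over $A=\mu\mu^\top$ with $0\ne\mu\in\mathcal V$.*

*Proof.* Here $BB^\top=xx^\top$ for a unit vector $x\in\Sigma^{-1/2}\mathcal V$, and

$$
u-\kappa_c^2v=x^\top G(S-\kappa_c^2I)Gx,\qquad \operatorname{tr}(B^\top SB)-1=x^\top(S-I)x .
$$

Let $(e_j)$ be an orthonormal basis of $\Sigma^{-1/2}\mathcal V$. By §3.4, both quadratic forms tend to 0 almost surely at the finitely many vectors $e_j$ and $(e_j+e_l)/\sqrt2$, $j\ne l$. By polarization, they tend to 0 uniformly on the unit sphere of the subspace. Inequality (10) then bounds $v$ from below uniformly, and we divide by $\kappa_c^2v$. ∎

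Every regularized frontier portfolio has the form $R\mu$, with a data-dependent $\mu$ in the span of the mean return vector $r$ and the all-ones vector $\mathbf 1$. Corollary 2 therefore gives the ratio consistency of the frontier variance estimator in [8, §3.2], uniformly in the target return. It needs only that $r$ and $\mathbf 1$ be linearly independent, in place of the angle condition assumed there.
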